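# Folding graphs over a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunwoody proved that, under natural finiteness conditions, a morphism from a simplicial $G$–tree to a simplicial $H$–tree is a product of folds and vertex morphisms. We give a short proof. We divide the first tree by the kernel of $G\to H$ and fold one finite subgraph of the quotient until it embeds. The same two lemmas lead to elementary proofs of two applications of the theorem: Dunwoody's form of Linnell's inequality, and the existence of an infinite locally finite subgroup in every finitely generated inaccessible group.

## 1 Introduction

Stallings [14] factored maps of finite graphs into folds, each of which identifies two adjacent edges. Equivariant versions for trees are due to Stallings [15] and to Bestvina and Feighn [1]. Dunwoody [4, Theorem 2.1] extended the factorization to a morphism from a $G$–tree $S$ to an $H$–tree $T$, using a second kind of operation, the vertex morphism.

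His proof goes in stages, with the acting group changing throughout. It makes the quotient graphs agree, then makes the edge groups agree, and then shows that the remaining map is an isomorphism. For each stage it refers to the corresponding argument in [1]. Variants appear in [6, Proposition 2.2], [9] and [12, Section 2.1], and there is a staged proof for a single group in [8, Section 2].

The proof given here rests on two observations. First, the kernel $N$ of $G\to H$ acts freely on $S$, so $N\backslash S$ is a connected graph on which $H$ acts. If we fold this graph instead of $S$, the group never changes. The vertex morphisms appear only at the end, on passing to universal covers. Second, one can write down in advance a finite subgraph $K$ such that the whole map is injective as soon as $K$ embeds. The three stages are thus replaced by a single choice of $K$. The only induction left is the one on the number of edges of $K$, which goes back to Stallings and is Step 0 in [4]. Section 2 begins with this proof.

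Folding graphs also shortens two applications made in [4]. The first is the inequality
$$\sum_{e\in E(G\backslash T)}1/|G_e|\le d$$
for a reduced tree $T$ with finite edge stabilizers and a group $G$ with $d$ generators. It sharpens a bound of Linnell [11]. Dunwoody proves it by following compressing forests through each fold, which leads to fourteen further types of fold. Weidmann [16] and Hill [8] use related bookkeeping. We read the relevant edge groups from the Betti numbers of an auxiliary graph, and need no classification of folds. The idea that a proper overgroup has at most half the weight is Dunwoody's. The moves we use, and the independence of the edge groups from the way a tree is reduced, are familiar from deformation spaces [5], [7].

The second application is that a finitely generated inaccessible group has an infinite locally finite subgroup. The proof in [4] uses protrees, limits of $\mathbf R$–trees and the strong approximation theorem of Levitt and Paulin [10]. Section 3 gives a combinatorial proof. It borrows the form of the approximations from [10], the count of parallel tracks from [3], and the final use of König's lemma from [4]. We do not treat the other results of [4].

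## 2 Folding

Graphs are oriented, though a path may cross an edge in either direction. Group actions and maps of graphs take edges to edges and preserve orientation. The orientation of an orbit of edges may be reversed when convenient. A tree with a group action is *minimal* if it has no proper invariant subtree.

A *simplicial* $\mathbf R$–tree with a group action is the realization of such a combinatorial tree, with invariant edge lengths. Subdivision does not change the $\mathbf R$–tree. A *morphism* from a $G$–tree $S$ to an $H$–tree $T$ consists of a homomorphism $\tilde\phi\colon G\to H$ and a $\tilde\phi$–equivariant map $\phi\colon S\to T$ such that each segment of $S$ can be cut into finitely many pieces on which $\phi$ is isometric.

Let $e,e'$ be distinct edges of a $G$–graph with the same initial vertex $v$, or the same terminal vertex $v$. Let $x,x'$ be their other ends. The corresponding *fold* identifies $ge$ with $ge'$, and $gx$ with $gx'$, for all $g\in G$. A fold of a tree is *basic* if neither $x$ nor $x'$ is in the orbit of $v$. These are the folds of Types I, II and III in [4]. The type is II if $e'\in Ge$, III if $e'\notin Ge$ but $x'\in Gx$, and I otherwise.

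A *vertex morphism* is a morphism of trees whose only effect on the quotient graph of groups is to replace one vertex group by a quotient in which the incident edge groups still embed.

We use two standard facts.

**(a)** A fold of a tree is a tree. Indeed, identifying one pair of adjacent edges turns a tree into a tree, and a reduced closed path in the quotient would already appear after finitely many such identifications.

**(b)** If a group acting on a tree is generated by elements that each fix a vertex, then the quotient graph is a tree [13, I.5.4].

**Theorem 2.1** (Dunwoody). *Let $\phi\colon S\to T$ be a morphism from a simplicial $G$–tree to a simplicial $H$–tree. Suppose that $G\backslash S$ is finite and that $T$ is minimal, with finitely generated edge stabilizers. Suppose also that $\tilde\phi$ is surjective, and injective on the stabilizer of each point of $S$. Then $\phi$ is a finite product of basic folds and vertex morphisms, followed by an isomorphism.*

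A *graph over* an $H$–tree $T$ is a connected $H$–graph $X$, with finitely many orbits of edges, together with an $H$–map $f\colon X\to T$. In such a graph we only fold edges with the same image, so the result is again a graph over $T$. We write $f$ for all these maps to $T$. Note that:

**(c)** If no two edges of a connected subgraph of $X$ can be folded, then $f$ is injective on that subgraph.

This holds because reduced paths in the subgraph then map to reduced paths in $T$, and a nontrivial reduced path in a tree has distinct ends.

Let $K$ be a finite connected subgraph of $X$. Define $X_K$ to be the quotient of $X$ by the smallest $H$–invariant equivalence relation that identifies any two vertices, or any two edges, of $K$ with the same image in $T$.

**Lemma 2.2.** *The map $X\to X_K$ is a product of at most $|EK|$ folds.*

*Proof.* As long as two edges in the image of $K$ can be folded, fold them. Each fold lowers the number of edges in the image of $K$, and makes only identifications that hold in $X_K$. When we stop, the image of $K$ embeds in $T$ by (c). So all the identifications defining $X_K$ have been made. ∎

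**Lemma 2.3.** *If the edge stabilizers of $T$ are finitely generated, then $X_K\to T$ is injective for every sufficiently large $K$.*

*Proof.* Choose representatives $e_1,\dots,e_k$ for the orbits of edges of $X$. After translating them, we may assume that $f(e_i)=f(e_j)$ whenever these two edges of $T$ are in the same orbit. Let $A_i$ be a finite generating set for $H_{f(e_i)}$, with $1\in A_i$. Let $K$ contain all the edges $ae_i$ with $a\in A_i$.

Now work in $X_K$. There $e_i=e_j$ whenever $f(e_i)=f(e_j)$. Also $ae_i=e_i$ for $a\in A_i$, so $H_{f(e_i)}$ fixes $e_i$. If $f(ge_i)=f(he_j)$, then $f(e_i)=f(e_j)$ and $g^{-1}h\in H_{f(e_i)}$. Hence $ge_i=he_i=he_j$. So $f$ is injective on the edges of $X_K$, and it is injective by (c). ∎

*Proof of Theorem 2.1.* We first subdivide. Cut the edges of $S$ equivariantly into pieces on which $\phi$ is isometric. Add the images of the vertices of $S$ to $VT$. These form finitely many orbits, so each edge of $T$ receives finitely many points. Next bisect the edges of $T$, and orient each half towards the midpoint. Finally pull back the vertices and the orientation to $S$.

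Now $\phi$ is a map of graphs. In $T$, and in any graph mapping to $T$, the vertices are of two kinds: those lying over midpoints and the others. The group preserves the kinds, and every edge joins one vertex of each kind.

The kernel $N$ of $\tilde\phi$ acts freely on $S$, and $X_0=N\backslash S$ is a graph over $T$. The two lemmas give folds
$$X_0\to X_1\to\dots\to X_r$$
with $X_r\to T$ injective. Since $T$ is minimal, $X_r=T$.

We lift these folds to trees. Put $(S_0,G_0,N_0)=(S,G,N)$. Suppose that $S_i$ is a $G_i$–tree, and that $N_i$ is a normal subgroup acting freely, with $G_i/N_i=H$ and $N_i\backslash S_i=X_i$.

The two edges to be folded in $X_i$ lift to adjacent edges of $S_i$. Fold these to obtain a $G_i$–tree $S'$, so that $N_i\backslash S'=X_{i+1}$. The fold is basic, because the common vertex and the other two ends are of different kinds. Let $z\in S'$ be the image of those two ends. Vertices outside the orbit of $z$ keep their stabilizers, and every edge of $S'$ has an end outside that orbit. So $N_i$ acts freely on $S'$ except possibly on the orbit of $z$.

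Let $L$ be the subgroup generated by the stabilizers in $N_i$ of the vertices of $S'$. It is normal in $G_i$. Put
$$S_{i+1}=L\backslash S',\qquad G_{i+1}=G_i/L,\qquad N_{i+1}=N_i/L .$$
By (b), $S_{i+1}$ is a tree. The group $N_{i+1}$ acts freely on it, with quotient $X_{i+1}$. The map $S'\to S_{i+1}$ leaves the quotient graph unchanged, and replaces each stabilizer $U$ by $U/(U\cap N_i)$. This alters only the vertex group at $z$, so the map is a vertex morphism.

At the end, $S_r\to X_r=T$ is a connected covering of a tree. It is therefore an isomorphism, and $N_r=1$. All the maps constructed commute with the maps to $T$, so their product is $\phi$. They are morphisms of $\mathbf R$–trees when each edge is given the length of its image in $T$. ∎

### Finite edge stabilizers

For the rest of this section, $G$–graphs are connected and have finitely many orbits of edges, with finite edge stabilizers. An edge is *compressible* if its ends lie in different orbits and one of them has the same stabilizer as the edge. A graph is *reduced* if it has no compressible edge.

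Given $X$, form a finite graph $Q(X)$ as follows. Add a vertex $*$ to $G\backslash X$. Whenever a vertex group is strictly larger than an incident edge group, move that end of the edge to $*$. For a finite subgroup $F$ of $G$, let $Q_F(X)$ be the subgraph consisting of $*$ and the vertices and edges whose groups are conjugate to $F$.

Let $\mu(X)$ be the finite multiset of conjugacy classes in which the class of $F$ occurs $b_1(Q_F(X))$ times. Here $b_1$ is the first Betti number.

An edge is compressible exactly when it does not give a loop of $Q(X)$. (If its ends are in one orbit, then their stabilizers are conjugate, so both ends are moved or neither is.) Thus for reduced $X$, the multiset $\mu(X)$ lists the edge stabilizers, one for each orbit.

A *move* on a multiset deletes one member $E$ and inserts at most two finite subgroups, each properly containing a conjugate of $E$. Write $\mu'\preceq\mu$ if $\mu'$ is obtained from $\mu$ by finitely many moves, possibly none. Compare the multiset orderings of [2]. A proper overgroup has at least twice the order, so a move does not increase
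$$\eta(\mu)=\sum_{F\in\mu}1/|F| .$$

**Lemma 2.4.** *Let $X'$ be obtained from $X$ by contracting a $G$–invariant set $D$ of edges.*

(i) *If $D$ is one orbit of compressible edges, then $\mu(X')=\mu(X)$.*

(ii) *In all cases, $\mu(X')\preceq\mu(X)$ and $|\mu(X')|\le2|\mu(X)|$.*

*Proof.* Let $W$ be the set of vertices of $G\backslash X$ that meet $G\backslash D$. Up to isolated vertices, $Q(X')$ is obtained from $Q(X)$ by deleting $G\backslash D$ and making the following identifications. A vertex of $W$ whose stabilizer grows under the contraction is identified with $*$. The other vertices of $W$ are identified with each other when they have the same image in $G\backslash X'$.

(i) Let $e\in D$ have ends $x,y$, with $G_x=G_e$. The contracted component containing $e$ is a star with centre $y$, and has stabilizer $G_y$. So $x$ is identified with $y$ if $G_y=G_e$, and with $*$ otherwise. In both cases we have contracted an edge of $Q(X)$ that is not a loop. No Betti number changes.

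(ii) Contract compressible orbits in $D$, one at a time, until none remains. By (i), we may thus assume that every edge of $G\backslash D$ is a loop of $Q(X)$. Deleting such a loop $e$ removes one copy of $G_e$ from $\mu(X)$. Each identification raises one Betti number by at most one. So together the identifications insert at most one copy of $G_x$ for each $x\in W$ with finite stabilizer.

Charge each $x\in W$ to an edge $e$ of $G\backslash D$ that meets it. Since $e$ is not compressible, either both its ends have groups strictly larger than $G_e$, or it has only one vertex in $G\backslash X$, with group $G_e$. Hence $\mu(X')$ arises from $\mu(X)$ by applying moves to distinct members of $\mu(X)$. Both assertions follow. ∎

**Lemma 2.5.** *Let $T$ be a $G$–tree with finite edge stabilizers, and let $X\to X'$ be a fold of graphs over $T$. Then $\mu(X')\preceq\mu(X)$.*

*Proof.* We may suppose that the folded edges $e,e'$ have the same initial vertex. The fold partitions $D=Ge\cup Ge'$ into classes, which $G$ permutes transitively. The edges in a class $c$ have a common initial vertex $v_c$. The stabilizer of $c$ fixes an edge of $T$, so it is finite.

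For each $c$, add a vertex $u_c$ and an edge from $v_c$ to $u_c$, and move the initial ends of the edges in $c$ to $u_c$. Call the result $\hat X$. The new edges form a compressible orbit, and contracting it gives $X$. Contracting $D$ instead gives $X'$. By Lemma 2.4, $\mu(X')\preceq\mu(\hat X)=\mu(X)$. ∎

Suppose that $G$ has $d$ generators, and let $C$ be the corresponding Cayley graph. Given a $G$–tree $T$ and a vertex $x$, replace each edge $(g,gs)$ of $C$ by a copy of the geodesic $[gx,gsx]$. If the geodesic is a point, this means contracting the edge. We obtain a graph $C(T)$ over $T$.

The group acts freely on the edges of $C(T)$ and on the interior vertices of the geodesics. Up to an isolated vertex, $Q(C(T))$ is a wedge of at most $d$ circles. So $\mu(C(T))$ consists of at most $d$ trivial groups.

**Theorem 2.6** ([4, Theorem 2.3]). *If $G$ has $d$ generators and $T$ is a reduced $G$–tree with finite edge stabilizers, then $\sum_{e\in E(G\backslash T)}1/|G_e|\le d$.*

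*Proof.* A reduced tree is minimal. Otherwise, the first edge of the geodesic from an outside vertex to an invariant subtree would be compressible. By Lemmas 2.2 and 2.3, the map $C(T)\to T$ is a product of folds. By Lemma 2.5, $\eta(\mu(T))\le\eta(\mu(C(T)))\le d$. ∎

## 3 Splitting sequences

As in [4], a finitely generated group $G$ is *inaccessible* if there are reduced $G$–trees $T_1,T_2,\dots$ with finite edge stabilizers such that each $T_m$ is obtained from $T_{m+1}$ by contracting orbits of edges, and $|E(G\backslash T_m)|\to\infty$.

**Theorem 3.1** ([4, Theorem 3.5]). *Every finitely generated inaccessible group has an infinite locally finite subgroup.*

*Proof.* Regard $ET_m$ as a subset of $ET_{m+1}$, with the same orientation. Choose base vertices $x_m\in T_m$ so that $x_{m+1}$ maps to $x_m$, and use them to form the graphs $C(T_m)$.

For $n\ge1$, let $B_n$ be the ball of radius $n$ about $1$ in $C$. Let $B_{n,m}$ be the corresponding subgraph of $C(T_m)$, and put
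$$X_{n,m}=C(T_m)_{B_{n,m}},\qquad \mu_{n,m}=\mu(X_{n,m}).$$
By Lemma 2.2, the maps $C(T_m)\to X_{n,m}\to X_{n+1,m}$ are products of folds. So Lemma 2.5 gives
$$\mu_{n+1,m}\preceq\mu_{n,m},\qquad \eta(\mu_{n,m})\le d. \tag{1}$$

An edge of $C(T_m)$ is a pair $(c,t)$, where $c=(g,gs)$ is an edge of $C$ and $t\in ET_m$ separates $gx_m$ from $gsx_m$. The edges of $X_{n,m}$ are the classes of the equivalence relation generated by setting $(c,t)\sim(c',t)$ whenever $c$ and $c'$ lie in a common translate of $B_n$. For a given $t$, neither the pairs nor the relation change when $m$ increases. Hence, as $G$–sets,
$$EX_{n,m}=\{\text{edges of }X_{n,m'}\text{ lying over }ET_m\}\qquad(m'\ge m). \tag{2}$$

**Step 1.** *For each $m$ there is an $n$ such that $2|\mu_{n,m'}|\ge|E(G\backslash T_m)|$ for all $m'\ge m$.*

By Lemma 2.3, we can choose $n$ with $X_{n,m}=T_m$. Contract all edges of $X_{n,m'}$ that do not lie over $ET_m$. The result is a graph over $T_m$, and by (2) its map to $T_m$ is bijective on edges. By (c) and minimality, it is $T_m$. Since $T_m$ is reduced, Lemma 2.4(ii) gives the inequality.

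**Step 2.** *For fixed $n$, the multiset $\mu_{n,m}$ takes only finitely many values as $m$ varies.*

We show that the number of conjugacy classes of edge stabilizers of $X_{n,m}$ has a bound independent of $m$. This suffices. By (2), these sets of classes increase with $m$, so their union is then finite. Every member of $\mu_{n,m}$ is an edge stabilizer, and (1) bounds its multiplicity.

Write $B=B_{n,m}$ and $b=|VB_n|$. The image $Y$ of $B$ in $T_m$ is the subtree spanned by the points $gx_m$ with $g\in VB_n$. Mark these points and the branch points of $Y$. There are at most $2b$ marks, and each unmarked vertex has valence two in $Y$. A vertex of $B$ over an unmarked vertex is interior to one of the geodesics that make up $B$. It meets exactly two edges of $C(T_m)$, and these lie in $B$ and map to the two adjacent edges of $Y$.

Call a vertex of $C(T_m)$ *special* if it is a translate of a vertex of $B$ lying over a mark. Every vertex that comes from $C$ is special. Call an edge special if it meets a special vertex. At most $2d$ orbits of edges meet vertices that come from $C$. Also, each of the $|EB_n|$ geodesics in $B$ has at most $2b$ vertices over marks. So there are at most $2d+4b|EB_n|$ orbits of special edges.

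Let $w$ be a vertex of $X_{n,m}$. Its preimages in $C(T_m)$ are linked by identifications $y\sim y'$, where $y$ and $y'$ lie in one translate $gB$ and have the same image in $T_m$. If $y$ is not special, that image is an unmarked vertex of $gY$. In that case the two edges at $y$ are identified with the two edges at $y'$. There are now two possibilities.

- If $w$ has no special preimage, then exactly two edges meet $w$. They have the same stabilizer, since an element fixing one of them fixes $w$ and hence the other.
- If $w$ has a special preimage, then every edge at $w$ is the image of a special edge. To see this, follow a chain of identifications from any preimage of $w$ until it first reaches a special vertex.

Start along any edge of $X_{n,m}$, and follow a path until it first reaches a vertex of the second sort. All edges of this path have the same stabilizer, and the last is the image of a special edge. So the edge stabilizers fall into at most $2d+4b|EB_n|$ conjugacy classes.

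**Step 3.** By Step 2, there are infinite sets of integers $I_1\supset I_2\supset\cdots$ such that $\mu_{n,m}$ has a constant value $\nu_n$ for $m\in I_n$. By (1), $\nu_{n+1}\preceq\nu_n$. By Step 1, the sizes $|\nu_n|$ are unbounded.

Carry out the moves leading from $\nu_1$ to $\nu_2$, then those leading to $\nu_3$, and so on. Regard each inserted group as a child of the member it replaces. This gives an infinite forest with finitely many roots, in which each node has at most two children. By König's lemma it has an infinite branch. Conjugating the groups on this branch in turn, we obtain a strictly increasing chain $F_1<F_2<\cdots$ of finite subgroups of $G$. Its union is infinite and locally finite. ∎
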